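\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{defin}[teor]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{remark}[teor]{Remark}
\newtheorem{problem}[teor]{Problem}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\diam}{diam}

\title{Stable quotients, higher distality, and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krupi\'nski and Portillo \cite{KP22} showed that distality passes from $T$ to $T^{heq}$, deduced that $G^{st}=G^{00}$ in distal theories, and asked for an NIP group of finite exponent with $G^{st}\neq G^{st,0}$. We prove two results. The first extends their theorem to the whole distality hierarchy: for every $k$, if an NIP theory is $k$-distal, then so is $T^{heq}$, and $G^{st}=G^{00}$ for all $\bigwedge$-definable groups $G$. The second says that in an NIP theory every $\bigwedge$-definable torsion group is an intersection of definable groups. No stability, normality or local finiteness is assumed. In particular, the group asked for does not exist.
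\end{abstract}

\maketitle

\section{Introduction}

An NIP structure is expected to consist of a stable part and an order-like part. For a group, one can try to isolate the former as a quotient by a $\bigwedge$-definable (i.e. type-definable) subgroup. Two questions then arise: when is this quotient bounded, and when can it be recovered from quotients by definable subgroups? This paper is about both of them.

Throughout, $\C$ is a monster model of a complete theory $T$. ``Small'' and ``bounded'' refer to its degree of saturation, and ``definable'' allows parameters. Elements of $\bigwedge$-definable groups are finite tuples; other tuples may have any small length.

\begin{defin}[\cite{HP18}]
A set $X/E$ hyperdefinable over $A$ is \emph{stable} if $\tp(a_0,b_1/A)=\tp(a_1,b_0/A)$ whenever $(a_i,b_i)_{i<\omega}$ is $A$-indiscernible and $a_0\in X/E$.
\end{defin}

Assume NIP, and let $G$ be a $\emptyset$-$\bigwedge$-definable group. As usual, $G^{00}$ is its smallest $\bigwedge$-definable subgroup of bounded index. Haskel and Pillay \cite{HP18} showed that there is also a smallest $\bigwedge$-definable subgroup $G^{st}$ with stable quotient. It is normal, $\emptyset$-$\bigwedge$-definable, and contained in $G^{00}$. The intersection of the relatively definable subgroups with stable quotient is denoted by $G^{st,0}$.

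The main theorem of Krupi\'nski and Portillo \cite[Theorem 3.4, Corollary 3.5]{KP22} states that hyperimaginary quotients of distal sequences are distal, and hence that $G^{st}=G^{00}$ in distal theories. Distality is the case $k=1$ of Walker's $k$-distality \cite{Wal23} (see Definition \ref{def:distal}), which has been studied further in \cite{CW26,Ton26}. In Section \ref{sec:distal}, we extend both statements to all $k$ (see Theorem \ref{thm:distal} and Corollary \ref{cor:distal}).

\begin{teor}\label{intro:distal}
Let $k\geq 1$, and let $T$ be NIP and $k$-distal. Then:
\begin{enumerate}
\item $T^{heq}$ is $k$-distal;
\item $G^{st}=G^{00}$ for every $\bigwedge$-definable group $G$.
\end{enumerate}
\end{teor}

For $k=1$, one can lift hyperimaginaries to real tuples separately at each cut. For $k\geq 2$, the lifts have to satisfy overlapping conditions. Walker \cite[Section 2]{Wal23} solved this lifting problem for imaginaries in stable theories by forking calculus. We use instead a base change lemma, proved in Section \ref{sec:base}. Item (2) also needs a new argument. In \cite{KP22}, it follows from the boundedness of all stable hyperdefinable sets, which fails for $k=2$, as an infinite set without structure is $2$-distal.

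Now we turn to the second question. Hrushovski proved that $\bigwedge$-definable groups in stable theories are intersections of definable groups \cite[Ch.~1, Lemma 6.18]{Pil96}. Under NIP, groups of infinitesimals are counterexamples, and in \cite[Section 4]{KP22} such a group occurs as $G^{st}$ with $G=G^{00}$. Problem 5.5 of \cite{KP22} asks for a group of finite exponent with $G^{00}\neq G^{st}\neq G^{st,0}$. Since compact torsion groups are profinite, subgroups of bounded index cannot behave like infinitesimals in a torsion group. This extends to subgroups of bounded index in $\bigvee$-definable groups; see \cite[Proposition 5.8]{KP22} and \cite[Section 7]{CP20}. In Section \ref{sec:torsion}, we show that no assumption on the index, or on the quotient, is needed (see Theorem \ref{thm:torsion} and Corollary \ref{cor:torsion}).

\begin{teor}\label{intro:torsion}
If $T$ has NIP, then every $\bigwedge$-definable torsion group is an intersection of definable groups. In particular, $G^{st}=G^{st,0}$ for every $\bigwedge$-definable torsion group $G$.
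\end{teor}

Neither NIP nor torsion can be omitted from the first assertion (Remark \ref{rem:sharp}). The proof places all finitely generated subgroups inside members of a single uniformly definable family of groups. These subgroups need not be finite, and we treat separately finite groups and groups without finite quotients. The two cases are put together by means of the solution of the restricted Burnside problem. Section \ref{sec:vc} contains the combinatorial and dynamical preparation.

\section{Base change for arrays of hyperimaginaries}\label{sec:base}

In this section and the next one, $T$ has NIP. Hyperimaginaries are classes of $\emptyset$-$\bigwedge$-definable equivalence relations, and real tuples are treated as classes of equality. A set of tuples of hyperimaginaries is called $\bigwedge$-definable if the set of their representatives is so. Every indiscernible sequence of hyperimaginaries has an indiscernible sequence of representatives, by Ramsey's theorem and compactness. For a tuple $d=(d_j)_{j\in w}$ and $u\subseteq w$, we write $d_u:=(d_j)_{j\in u}$.

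Let $w$ be a finite set and $e$ a hyperimaginary. Consider an array $J=(c_{j,t})_{j\in w,t\in\Q}$ of hyperimaginaries whose rows $(c_{j,t})_{t\in\Q}$ are mutually indiscernible over $e$. For irrational $\xi$, we say that $d_u$ \emph{fits into $J$ at $\xi$} if the rows are still mutually indiscernible over $e$ after $d_j$ has been put in position $\xi$ of row $j$ for all $j\in u$.

The following lemma adapts the alternation argument of Simon \cite[Lemma 2.8]{Sim13}. Other versions of that argument appear in \cite{Wal23} and \cite[Lemma 3.3]{KP22}.

\begin{lema}\label{lem:base}
Let $\mathcal D$ be a family of nonempty subsets of $w$, and assume that $d_u$ fits into $J$ at $\sqrt2$ for every $u\in\mathcal D$. For $u\in \mathcal D$, let $\Phi_u$ be a $\bigwedge$-definable set (over any small set) containing $(c_{j,t})_{j\in u}$ for all $t\in\Q$. Then there is $d'\equiv_e d$ with $d'_u\in\Phi_u$ for all $u\in\mathcal D$.
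\end{lema}

\begin{proof}
Suppose not. By compactness, there are formulas $\psi_u$, true of all representatives of members of $\Phi_u$, such that no representative of any $d'\equiv_e d$ satisfies $\bigwedge_{u\in\mathcal D}\psi_u$. The set of tuples having some representative which satisfies $\neg\psi_u$ is $\bigwedge$-definable and disjoint from $\Phi_u$. Separating the two sets of representatives, we get formulas $\theta_u$ such that:
\begin{enumerate}
\item[(a)] $\theta_u$ holds of all representatives of members of $\Phi_u$;
\item[(b)] for every $d'\equiv_e d$ there is $u\in\mathcal D$ such that $\theta_u$ fails for all representatives of $d'_u$.
\end{enumerate}

We construct arrays $J=J^0\subseteq J^1\subseteq\dots$, each with rows mutually indiscernible over $e$. Every row of $J^n$ will be indexed by the union of $\Q$ and a subset of $\{\sqrt2+m:m<n\}$. Given $J^n$, choose for each row an order isomorphism from $\Q$ onto its index set which takes the cut at $\sqrt2$ to the cut at $\sqrt2+n$. By mutual indiscernibility, these maps are induced by one automorphism $\sigma$ fixing $e$. Then $\sigma(d)_u$ fits into $J^n$ at $\sqrt2+n$ for all $u\in\mathcal D$. Let $u_n$ be given by (b) for $\sigma(d)$, and form $J^{n+1}$ by adding $\sigma(d)_{u_n}$ in position $\sqrt2+n$.

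Some $u$ equals $u_n$ for infinitely many $n$. In $\bigcup_n J^n$, take the columns with positions in $\Q\cup\{\sqrt2+n:u_n=u\}$ and restrict them to $u$. They form an indiscernible sequence. By (a) and (b), $\theta_u$ alternates infinitely often on an indiscernible sequence of its representatives. This contradicts NIP.
\end{proof}

\section{$k$-distal hyperimaginary sequences}\label{sec:distal}

Here we prove Theorem \ref{intro:distal}. A cut is \emph{Dedekind} if both of its parts are nonempty, the left one has no last element, and the right one has no first element. Let $\mathfrak c_0,\dots,\mathfrak c_k$ be distinct Dedekind cuts of an indiscernible sequence $I$, and let $u\subseteq\{0,\dots,k\}$. We say that $d_u$ \emph{inserts into $I$} if putting $d_j$ into $\mathfrak c_j$ for all $j\in u$ yields an indiscernible sequence.

\begin{defin}[cf. \cite{Wal23}]\label{def:distal}
A dense indiscernible sequence $I$ is \emph{$k$-distal} if, for all distinct Dedekind cuts $\mathfrak c_0,\dots,\mathfrak c_k$, a tuple $(d_0,\dots,d_k)$ inserts into $I$ whenever all its proper subtuples do.

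We say that $T$ (respectively, $T^{heq}$) is \emph{$k$-distal} if all dense indiscernible sequences of real tuples (respectively, of hyperimaginaries) are $k$-distal.
\end{defin}

\begin{teor}\label{thm:distal}
Let $I$ be a $k$-distal sequence in $\C^\lambda$, and let $E$ be a $\emptyset$-$\bigwedge$-definable equivalence relation on $\C^\lambda$. Then the sequence $I/E$ is $k$-distal. Hence, $T$ is $k$-distal if and only if $T^{heq}$ is.
\end{teor}

\begin{proof}
The second assertion follows from the first by choosing indiscernible representatives. Fix distinct Dedekind cuts $\mathfrak c_0,\dots,\mathfrak c_k$ and a tuple $d=(d_0,\dots,d_k)$ of $E$-classes whose proper subtuples insert into $I/E$.

Let $q_j$ be the global limit type of the left part of $\mathfrak c_j$ in $I$. These types are $I$-invariant and, by NIP, they commute pairwise (see \cite[Section 2]{Wal23}). Put $q_u:=\bigotimes_{j\in u}q_j$. Every realization of $q_u|_I$ inserts into $I$. For a tuple $f_u$ of hyperimaginaries and a real set $B$, write $f_u\models q_u|_B$ if some representative of $f_u$ realizes $q_u|_B$. This is a $\bigwedge$-definable condition.

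\begin{claim}
For every $i\leq k+1$ and every small $B\supseteq I$, there is a real tuple $b=(b_0,\dots,b_k)$ with $b/E\equiv_{I/E}d$ such that
$$f:=(b_0,\dots,b_{i-1},b_i/E,\dots,b_k/E)$$
satisfies $f_u\models q_u|_B$ for all $u\subsetneq\{0,\dots,k\}$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $i$. Let $i=0$. Choose columns $(c_t)_{t\in\Q}$ with $c_t\models q_{\{0,\dots,k\}}|_{Bc_{>t}}$, and let $J$ be the resulting array. Putting row $j$ into $\mathfrak c_j$ for each $j$, we obtain an indiscernible sequence $I'\supseteq I$.

There is $d^*\equiv_{I/E}d$ whose proper subtuples insert into $I'/E$ at the positions $\sqrt2$ of the new rows. Indeed, by compactness it is enough to consider a finite part of $I'$. As the cuts are Dedekind, this part has an order-preserving embedding into $I$ which fixes its terms from $I$ and under which position $\sqrt2$ of row $j$ corresponds to $\mathfrak c_j$. The embedding extends to an automorphism $\sigma$, and $\sigma^{-1}(d)$ works for this finite part.

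Now apply Lemma \ref{lem:base} to $J/E$ and $d^*$, with $e:=I/E$, with $\mathcal D$ consisting of the nonempty proper subsets of $\{0,\dots,k\}$, and with $\Phi_u$ defined by $x_u\models q_u|_B$. Any representative of the resulting tuple can serve as $b$.

Assume the claim for some $i\leq k$, and fix $B$. Put $w:=\{0,\dots,k\}\setminus\{i\}$. Let $J^-=(c_t)_{t\in\Q,\,t<\sqrt2}$ be a Morley sequence in $q_w$ over $B$. Take $b$ and $f$ given by the claim for $i$ and $BJ^-$. Since $k\geq1$, we can change $b_i$ within its $E$-class so that $b_i\models q_i|_{BJ^-}$. For each $v\subsetneq w$, pick a representative $g^v$ of $f_{v\cup\{i\}}$ which realizes $q_{v\cup\{i\}}|_{BJ^-}$. Let $J^+=(c_t)_{t\in\Q,\,t>\sqrt2}$ be a Morley sequence in $q_w$ over everything chosen so far.

Add $g^v_v$ to the array $J^-+J^+$ in position $\sqrt2$. Since types belonging to different rows commute, each row is then a Morley sequence over the union of $Bg^v_i$ and the other rows. So the rows are mutually indiscernible over $Bg_i^v$. Let $J$ be obtained from $J^-+J^+$ by passing to $E$-classes in the rows $j>i$, and let $e:=(B,b_i/E)$. As $g^v_i/E=b_i/E$, the rows of $J$ are mutually indiscernible over $e$, and $f_v$ fits into $J$ at $\sqrt2$ for every $v\subsetneq w$. Moreover, $c_t\models q_w|_{Bb_i}$ for all $t$: by construction if $t>\sqrt2$, and by commutation if $t<\sqrt2$.

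Hence, Lemma \ref{lem:base} gives $f'_w\equiv_e f_w$ with $f'_v\models q_v|_{Bb_i}$ for all $v\subsetneq w$. Put $f'_i:=b_i$, and let $u\subsetneq\{0,\dots,k\}$. If $i\notin u$, then $f'_u\equiv_B f_u$, so $f'_u\models q_u|_B$. If $u=v\cup\{i\}$ with $v\subsetneq w$, the same conclusion follows from $f'_v\models q_v|_{Bb_i}$ and $b_i\models q_i|_B$. Finally, the tuple of $E$-classes determined by $f'$ has the same type over $B$ as $b/E$. So any representative of $f'$ witnesses the claim for $i+1$.
\end{proof}

Apply the claim with $i=k+1$ and $B=I$. All proper subtuples of $b$ insert into $I$, so $b$ inserts into $I$ by $k$-distality. Thus, $b/E$ inserts into $I/E$, and so does $d$.
\end{proof}

We now show that an unbounded stable quotient group violates $k$-distality for all $k$ at once. An idempotent type will play the role of the generic type, an idea which goes back to \cite{New91}.

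\begin{prop}\label{prop:cycles}
Let $G$ be a $\emptyset$-$\bigwedge$-definable group with $G^{st}\neq G^{00}$. Then some indiscernible sequence $(a_t)_{t\in\Q}$ in $G$ is not $k$-distal for any $k$.
\end{prop}

\begin{proof}
The group $H:=G^{st}$ has unbounded index. By the Erd\H{o}s--Rado theorem and compactness, there are a relatively definable set $D$ with $H\subseteq D\subseteq G$ and elements $(x_n)_{n<\omega}$ of $G$ with $x_m^{-1}x_n\notin D^{-1}D$ for $m\neq n$. Each left translate of $D$ contains at most one $x_n$, so finitely many such translates never cover $G$. Hence, we can choose recursively $y_0,y_1,\ldots\in G$ so that all nonempty products $y_{n_1}\cdots y_{n_s}$ with $n_1<\dots<n_s$ lie outside $D$. The set of these products belongs to an idempotent ultrafilter $\cU$ on the group generated by the $y_n$ \cite[Lemma 5.11]{HS12}. Writing $\forall^{\cU}$ for ``for $\cU$-almost all'', idempotence means that $X\in\cU$ if and only if $\forall^{\cU}x\,\forall^{\cU}y\ (xy\in X)$.

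Choose $(a_n)_{n<\omega}$ so that, for all formulas $\varphi$ over the parameters of $D$,
$$\models\varphi(a_0,\dots,a_n)\iff \forall^{\cU}z_0\cdots\forall^{\cU}z_n\ \models\varphi(z_0,\dots,z_n).$$
This is an indiscernible sequence in $G\setminus H$, and replacing two consecutive terms by their product does not change its type. Therefore, the sequence of products $g_n:=a_0\cdots a_n$ is indiscernible, too. We use bars for images in $G/H$. By stability, $(\bar a_n)_{n<\omega}$ and $(\bar g_n)_{n<\omega}$ are totally indiscernible \cite[Theorem 2.10]{KP22}. The first of them is not constant: otherwise $(a_0a_1,a_2)\equiv(a_0,a_1)$ would give $\bar a_0^2=\bar a_0$, and so $a_0\in H$.

Fix $k\geq 1$. Put $d_j:=\bar g_j^{-1}\bar g_{j+1}=\bar a_{j+1}$ for $j<k$, and $d_k:=\bar g_k^{-1}\bar g_0$. Let $L$ enumerate $\{\bar a_n:n\geq k+2\}$ in order type $\Q$. Then $L$ together with $d_0,\dots,d_{k-1}$ is totally indiscernible. There is an automorphism which permutes $\bar g_0,\dots,\bar g_k$ cyclically and fixes all other $\bar g_n$. It fixes $L$ pointwise and permutes the $d_j$ cyclically. So every proper subtuple of $d$ inserts into $L$, at any cuts. If $d$ inserted, the resulting sequence would be totally indiscernible. Then $d_0\cdots d_k=1$ would give $d_0\cdots d_{k-1}\bar a=1$ for all $\bar a\in L$, which is impossible as $L$ is not constant.

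Thus, $L$ is not $k$-distal. If $I$ is a $\Q$-indexed indiscernible sequence with the EM-type of $(a_n)_{n<\omega}$, then its image in $G/H$ has the same type as $L$. By Theorem \ref{thm:distal}, $I$ is not $k$-distal.
\end{proof}

Naming parameters preserves $k$-distality, since one can append them to every term of a sequence. So we obtain the following.

\begin{cor}\label{cor:distal}
If $T$ is NIP and $k$-distal for some $k$, then $G^{st}=G^{00}$ for every $\bigwedge$-definable group $G$.
\end{cor}

\section{VC-classes in groups of finite exponent}\label{sec:vc}

This section uses no model theory. Its goal is to prove Propositions \ref{prop:chain} and \ref{prop:fixed}. We first collect the results on which we rely. The \emph{dual} of a family $\cA\subseteq\cP(X)$ consists of the sets $\{B\in\cA:x\in B\}$ for $x\in X$.

\begin{fact}[{\cite[Chapter 6]{Sim15}, \cite{Ros74}}]\label{fact:vc}
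Let $\cA\subseteq\cP(X)$ have VC-dimension at most $d$.
\begin{enumerate}
\item $\cA$ cuts out at most $(s+1)^d$ subsets of any $s$-element set. The dual family, and the family of Boolean combinations of two members of $\cA$, have VC-dimension bounded in terms of $d$.
\item For $\varepsilon>0$ there is $l=l(d,\varepsilon)$ with the following property. If $\cA$ is countable and consists of sets measurable for a probability measure $\mu$, then there are $x_1,\dots,x_l\in X$ such that $\big|\mu(B)-\frac1l|\{i:x_i\in B\}|\big|<\varepsilon$ for all $B\in\cA$.
\item Every sequence in $\cA$ has a subsequence whose indicator functions converge pointwise.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:groups}
\leavevmode
\begin{enumerate}
\item Compact Hausdorff torsion groups are profinite \textup{(see \cite[Section 2]{CPT22})}.
\item The finite quotients of a finitely generated group of finite exponent have bounded order \textup{(\cite{Zel90,Zel91}, together with \cite{HH56} and the classification of finite simple groups)}.
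\item For all $d,r$ and $\varepsilon>0$ there is $n$ with the following property. Let $L$ be a finite group of exponent dividing $r$, and let the right translates of $B\subseteq L$ form a family of VC-dimension at most $d$. Then $|B\triangle D|\leq\varepsilon|L|$ for some union $D$ of cosets of a normal subgroup of index at most $n$ \textup{(\cite[Section 3]{CPT22}, applied to $B^{-1}$)}.
\end{enumerate}
\end{fact}

Let $K$ be a finite group and $\cA\subseteq\cP(K)$. By a \emph{$\gamma$-chain} we mean a finite sequence in $\cA$ whose consecutive terms differ in at most $\gamma|K|$ points. In a large cyclic group, the arcs contain such a chain from the whole group to the empty set. We show that bounding the exponent excludes this.

\begin{prop}\label{prop:chain}
For all $d,r$ there is $\gamma>0$ with the following property. Let $K$ be a finite group of exponent dividing $r$, and let $\cA\subseteq\cP(K)$ be closed under right translations and have VC-dimension at most $d$. Then there is no $\gamma$-chain from $K$ to $\emptyset$.
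\end{prop}

\begin{proof}
Choose $s$ with $2^{s-1}>(s+1)^d$, and put $\beta:=1/(2s)$. Take $n$ from Fact \ref{fact:groups}(3) for $\varepsilon:=\beta^2/32$. Let $n_0:=1$, $n_{j+1}:=n_j\cdot n^{2^{j+2}}$, and $\gamma:=\beta/(4n_s)$.

Suppose there is a $\gamma$-chain from $K$ to $\emptyset$. We construct subgroups $K=L_0\geq\dots\geq L_s$ with $[K:L_j]\leq n_j$, and $\gamma$-chains $\mathcal C_\eta$ for $\eta\in\{0,1\}^j$ and $j\leq s$. Writing $\delta_j(B):=|B\cap L_j|/|L_j|$, we require that:
\begin{enumerate}
\item[(a)] $|\delta_i(B)-\eta(i)|\leq\beta$ for all terms $B$ of $\mathcal C_\eta$ and all $i<j$;
\item[(b)] $\delta_j\geq 1-\beta/2$ on the first term of $\mathcal C_\eta$, and $\delta_j\leq\beta/2$ on the last one.
\end{enumerate}

For $j=0$, take the given chain. Assume that stage $j<s$ is done. Along $\mathcal C_\eta$, the value of $\delta_j$ changes by at most $\beta/4$ at each step. Let $\mathcal C'_{\eta1}$ be the longest initial segment on which $\delta_j\geq1-\beta$, and let $\mathcal C'_{\eta0}$ be the longest final segment on which $\delta_j\leq\beta$. By (b) and maximality, the first term $B$ and the last term $B'$ of each of these $2^{j+1}$ segments satisfy
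$$\delta_j(B\setminus B')\geq\delta_j(B)-\delta_j(B')\geq\beta/4.$$

Apply Fact \ref{fact:groups}(3) in $L_j$ to all the $2^{j+2}$ sets $B\cap L_j$ and $B'\cap L_j$, and let $L_{j+1}$ be the intersection of the resulting subgroups. For each segment, we get a union $D\subseteq L_j$ of cosets of $L_{j+1}$ with $\delta_j(D\triangle(B\setminus B'))\leq\beta^2/16$. In particular, $\delta_j(D)\geq\beta/8$. So, in some coset $L_{j+1}g\subseteq D$, the proportion of points outside $B\setminus B'$ is at most $\beta/2$. Translate the segment on the right by $g^{-1}$. This gives (b) for $j+1$. Since $g\in L_j$, the translation preserves $\delta_0,\dots,\delta_j$, so (a) holds as well.

Now pick a term $B_\eta$ of $\mathcal C_\eta$ for each $\eta\in\{0,1\}^s$, and choose $a_i\in L_i$ uniformly at random for $i<s$. By (a), for each $\eta$, with probability at least $1-s\beta=1/2$ we have $a_i\in B_\eta\iff\eta(i)=1$ for all $i<s$. Hence, for some choice of the $a_i$, the family $\cA$ cuts out at least $2^{s-1}$ subsets of $\{a_0,\dots,a_{s-1}\}$. This contradicts Fact \ref{fact:vc}(1).
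\end{proof}

For infinite groups, we need some topological dynamics. A \emph{$K$-flow} is a nonempty compact Hausdorff space on which the discrete group $K$ acts by homeomorphisms. A metrizable flow is \emph{tame} if every sequence in $K$ has a subsequence converging pointwise on it. Recall that in a minimal proximal flow any finite set can be translated into any nonempty open set.

\begin{fact}[{\cite[Section III.2]{Gla76}}]\label{fact:affine}
For every flow $Y$, the flow $M(Y)$ of regular probability measures on $Y$ has a minimal proximal subflow, namely the closure of the set of extreme points of an irreducible affine subflow.
\end{fact}

\begin{lema}\label{lem:proximal}
If $K$ has finite exponent $r$, then every minimal, proximal, tame, metrizable $K$-flow $Z$ is a singleton.
\end{lema}

\begin{proof}
Fix a metric $\rho$ on $Z$ and a point $z\in Z$. Let $\mathcal R$ consist of those Hausdorff limits $R\subseteq Z\times Z$ of graphs of elements of $K$ which contain $Z\times\{z\}$. It is nonempty, because we can move finer and finer finite nets close to $z$. It is a flow under $R\mapsto R\circ g:=\{(x,y):(gx,y)\in R\}$. Put $R(x):=\{y:(x,y)\in R\}$ and, for $\varepsilon>0$,
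$$D_\varepsilon(R):=\{x\in Z:\diam R(x)\geq\varepsilon\}.$$
The condition $x\in D_\varepsilon(R)$ is closed in the pair $(x,R)$.

First, $D_\varepsilon(R)\neq Z$. Indeed, let the graphs of $g_n$ converge to $R$. We may assume that $(g_n)$ converges pointwise. By the Baire category theorem, there are $m$ and a nonempty open set $V$ such that $\rho(g_nx,g_mx)\leq\varepsilon/4$ for all $x\in V$ and $n\geq m$. Shrink $V$ so that $\diam g_mV\leq\varepsilon/4$. Then $\diam R(x)\leq3\varepsilon/4$ for $x\in V$.

Let $\mathcal M$ be a minimal subflow of $\mathcal R$. Suppose that the closed set $\{R\in\mathcal M:z\in D_\varepsilon(R)\}$ has nonempty interior in $\mathcal M$. Then finitely many of its translates cover $\mathcal M$, so there is a finite $F\subseteq K$ such that $Fz$ meets $D_\varepsilon(R)$ for all $R\in\mathcal M$. Fixing $R$ and applying this to $R\circ g$, we see that $gFz$ meets $D_\varepsilon(R)$ for every $g\in K$. But $Fz$ can be translated into the open set $Z\setminus D_\varepsilon(R)$, a contradiction.

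So, by Baire category again, some $R\in\mathcal M$ has $R(z)=\{z\}$. Let the graphs of $g_n$ converge to this $R$. Then $y_n\to z$ implies $g_ny_n\to z$. Take any $x\in Z$. Since $(x,z)\in R$, there are $x_n\to x$ with $g_nx_n\to z$. Iterating, we get $x_n=g_n^rx_n\to z$. Hence $x=z$.
\end{proof}

We identify $\cP(K)$ with the compact space $\{0,1\}^K$. Passing to the closure of a family does not change its VC-dimension.

\begin{prop}\label{prop:fixed}
Let $K$ be a countable group of finite exponent with no nontrivial finite quotients. Let $Y\subseteq\cP(K)$ be nonempty, closed, of finite VC-dimension, and invariant under left translations (or under right translations). Then $\emptyset\in Y$ or $K\in Y$.
\end{prop}

\begin{proof}
By symmetry, we consider left translations. For $a\in K$, put $[a]:=\{B\in Y:a\in B\}$. These sets form a family of finite VC-dimension, and $a\in gB\iff B\in[g^{-1}a]$. By Fact \ref{fact:vc}(3) and diagonalization, $Y$ is tame. By dominated convergence, so is $M(Y)$. Fact \ref{fact:affine} and Lemma \ref{lem:proximal} give an invariant measure $m\in M(Y)$.

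The pseudometric $\rho(a,b):=m([a]\triangle[b])$ on $K$ is left invariant. It is totally bounded, by Fact \ref{fact:vc}(2) applied to the sets $[a]\triangle[b]$. So $K$ acts by isometries on the associated compact metric completion. The closure of the image of $K$ in the isometry group is compact and has finite exponent, so it is profinite. As $K$ has no nontrivial finite quotients, the action is trivial. Thus $\rho=0$, which means that $m$ is concentrated on $\{\emptyset,K\}$.
\end{proof}

\section{Why is there no torsion example with $G^{st}\neq G^{st,0}$?}\label{sec:torsion}

Assume that $T$ has NIP, and let $H$ be a $\bigwedge$-definable torsion group. By compactness, $H$ has finite exponent $r$.

We do not assume that $H$ lies in a definable group. Extend its multiplication and inversion to definable functions. Fix a definable set $A\supseteq H$ with $A^{-1}=A$ such that the group laws are valid for products of at most ten elements of $A$. By compactness, we can choose $A$ so that $A^2:=A\cdot A$ lies in any prescribed definable superset of $H$. Note that $H$ acts on $HA\subseteq A^2$ by left multiplication. Our aim is to find a definable group between $H$ and $A^2$.

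Up to and including Proposition \ref{prop:majority}, $K$ is a finitely generated subgroup of $H$ with no nontrivial finite quotients. A \emph{trace} is the intersection of $K$ with a definable set. Traces form a Boolean algebra which is closed under left and right translations by $K$.

\begin{lema}\label{lem:type}
The algebra of traces has an ultrafilter $p$ which is invariant under both left and right translations.
\end{lema}

\begin{proof}
Let $\mathcal M$ be a minimal subflow of the Stone space of this algebra under left translations. For a trace $Y$, the map $p\mapsto\{g\in K:gY\in p\}$ is continuous and equivariant. Its values lie in the closure of $\{aY^{-1}:a\in K\}$, which has finite VC-dimension by NIP. The image of $\mathcal M$ is minimal, so it is $\{\emptyset\}$ or $\{K\}$ by Proposition \ref{prop:fixed}. As $Y$ was arbitrary, every $p\in\mathcal M$ is left invariant.

Hence, the left invariant ultrafilters form a flow under right translations. The symmetric argument, applied to a minimal subflow of it, finishes the proof.
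\end{proof}

Fix such a $p$. Call a subset of $K$ \emph{large} if finitely many of its two-sided translates cover $K$. Every large trace belongs to $p$. By a \emph{separator} we mean a clopen set $C\subseteq\cP(K)$ with $K\in C$ and $\emptyset\notin C$.

The next lemma says that $K$ carries nothing like the family of half-lines in $\mathbb Z$. It is similar in spirit to Sageev's theorem on actions on finite-dimensional cube complexes \cite{Sag95}.

\begin{lema}\label{lem:wall}
Let $\cA$ be the family of traces of all instances of one formula. Let $\Omega\subseteq\cA\cup\{\emptyset,K\}$ be closed, invariant under left and right translations, and contain $\emptyset$ and $K$. Then there is a separator $C$ such that $C\cap\Omega$ is invariant under right translations.
\end{lema}

\begin{proof}
Let $S$ be a finite symmetric generating set of $K$. For a separator $C$, let $\partial C$ be the clopen set of all $B\subseteq K$ such that, for some $s\in S$, exactly one of $B$ and $Bs$ lies in $C$. Suppose the conclusion fails. Then $\Omega$ meets $\partial C$ for every separator $C$. By compactness and Zorn's lemma, we can assume that $\Omega$ is minimal with this property among closed, two-sided invariant sets containing $\emptyset$ and $K$. The set $\Omega^*:=\Omega\setminus\{\emptyset,K\}$ is nonempty, since $\emptyset$ and $K$ lie in no $\partial C$.

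\begin{claim}
If a clopen set $V\subseteq\cP(K)$ meets $\Omega^*$, then both
$$P^+(V):=\bigcup_{B\in V\cap\Omega^*}B\qquad\text{and}\qquad P^-(V):=\bigcup_{B\in V\cap\Omega^*}(K\setminus B)$$
are large.
\end{claim}

\begin{proof}[Proof of the claim]
Shrinking $V$, assume that $\emptyset,K\notin V$. Minimality, applied to $\Omega\setminus KVK$, gives a separator $C$ with $\Omega\cap\partial C\subseteq KVK$. By compactness, $\Omega\cap\partial C\subseteq FVF$ for a finite symmetric $F\subseteq K$. Enlarge $F$ so that membership of $B$ in $C$ depends only on $B\cap F$. Then every member of $C$ meets $F$, and no set outside $C$ contains $F$.

Take any $a\in K$. The set $C':=\bigcap_{i<r}a^iC$ is a separator, and $aC'=C'$ because $a^r=1$. So there are $B\in\Omega\cap C'$ and $s\in S$ with $Bs\notin C'$. Replacing $B$ by a suitable $a^{-i}B$, we can assume that $Bs\notin C$. Then $B\in\partial C$, so $B=f_1B'f_2$ for some $B'\in V\cap\Omega^*$ and $f_1,f_2\in F$. Also $a^{-1}B\in C$, so $af_3\in B$ for some $f_3\in F$. Hence $a\in F\,P^+(V)\,FF$.

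In the same way, the separator $\bigcup_{i<r}a^iC$ yields $B\in\Omega\cap\partial C$ with $a^{-1}B\notin C$. Then $af_3\notin B$ for some $f_3\in F$, and so $a\in F\,P^-(V)\,FF$.
\end{proof}

Extend $p$ to an ultrafilter $\cU$ on $K$. Say that a family \emph{shatters} a tuple $(a_1,\dots,a_n)$ if it realizes all $2^n$ membership patterns on it. We show by induction on $n$ that, for every clopen $V$ meeting $\Omega^*$,
$$(*)\qquad\forall^{\cU}a_1\cdots\forall^{\cU}a_n\quad V\cap\cA\text{ shatters }(a_1,\dots,a_n).$$
This will contradict NIP.

For $n=0$, $(*)$ says that $V\cap\cA\neq\emptyset$, which is true. Assume $(*)$ for $n$, and fix $V$. For $a\in K$, put $V_a^+:=\{B\in V:a\in B\}$ and $V_a^-:=V\setminus V_a^+$. Define
$$Y^\pm:=\{a\in K:\forall^{\cU}a_1\cdots\forall^{\cU}a_n\ \ V_a^\pm\cap\cA\text{ shatters }(a_1,\dots,a_n)\}.$$
If $a\in P^\pm(V)$, then $V_a^\pm$ meets $\Omega^*$, so $a\in Y^\pm$ by the induction hypothesis. Thus, $Y^\pm$ is large by the claim.

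Since $V$ depends on finitely many coordinates, there is a formula $\chi^\pm$ with parameters such that, for $a$ and $\bar a$ from $K$, the statement $\chi^\pm(a,\bar a)$ says that $V_a^\pm\cap\cA$ shatters $\bar a$. Let $\bar c$ realize the type given by the quantifier $\forall^{\cU}a_1\cdots\forall^{\cU}a_n$ over $K$ and these parameters. Then $Y^\pm$ is the trace of $\chi^\pm(x,\bar c)$. Being large traces, $Y^+$ and $Y^-$ lie in $p$. So $Y^+\cap Y^-\in\cU$, which gives $(*)$ for $n+1$.
\end{proof}

The lemma gives no bound on the number of coordinates on which $C$ depends. We now obtain one which is independent of $K$.

\begin{prop}\label{prop:majority}
There is $l$, independent of $K$, and there are $g_1,\dots,g_l\in K$ such that
$$A_1:=\{x\in A^2:\ g_ix\in A\text{ for more than $l/2$ indices }i\}$$
satisfies $H\subseteq A_1\subseteq HA$ and $KA_1=A_1$.
\end{prop}

\begin{proof}
For $h\in H$ and $x\in A^2$, put $B(h,x):=\{g\in K:hgx\in A\}$. Let $\Omega$ consist of these sets and $\emptyset$. It contains $K=B(1,1)$, and it is closed by saturation. For $g\in K$, we have $g^{-1}B(h,x)=B(hg,x)$. If $B(h,x)\neq\emptyset$, then $x\in HA$, so $gx\in A^2$ and $B(h,x)g^{-1}=B(h,gx)$. Hence, Lemma \ref{lem:wall} applies. Take the separator $C$ which it provides, and put
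$$\mathcal S:=(\Omega\setminus C)\cup\{K\setminus B:B\in\Omega\cap C\}.$$
This is a compact, right invariant family of traces, and $K\notin\mathcal S$. By NIP, its VC-dimension is bounded independently of $K$.

No $B\in\mathcal S$ lies in $p$. Otherwise, for each finite $F\subseteq K$ there would be $g\in\bigcap_{f\in F}f^{-1}B$, i.e. $F\subseteq Bg^{-1}$, and this would put $K$ in $\mathcal S$. Consequently, finitely many members of $\mathcal S$ never cover $K$.

We deduce that some finitely supported probability measure $\mu$ on $K$ satisfies $\mu(B)<1/4$ for all $B\in\mathcal S$. If not, the functions $B\mapsto\mu(B)$ form a convex set of continuous functions on $\mathcal S$ which is disjoint from the open convex set $\{f:\max f<1/4\}$. A functional separating the two sets is positive, since the second set is closed downwards. So there is a probability measure $m$ on $\mathcal S$ with $m(\{B:g\in B\})\geq1/4$ for all $g\in K$. Fact \ref{fact:vc}(2), applied to the dual of $\mathcal S$, then gives finitely many members of $\mathcal S$ covering $K$, a contradiction.

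Apply Fact \ref{fact:vc}(2) on the support of $\mu$, with $\varepsilon=1/4$. We get $g_1,\dots,g_l\in K$, with $l$ independent of $K$, such that each $B\in\mathcal S$ contains $g_i$ for fewer than $l/2$ indices $i$. So, for $x\in A^2$, we have $x\in A_1\iff B(1,x)\in C$. The inclusions $H\subseteq A_1\subseteq HA$ are clear from the definition of $A_1$, and $KA_1=A_1$ follows from the right invariance of $C\cap\Omega$.
\end{proof}

\begin{prop}\label{prop:uniform}
There is a uniformly definable family $\mathcal F$ of subsets of $A^2$ such that, for every finitely generated $K\leq H$, some $D\in\mathcal F$ satisfies $1\in D$ and $KD=D$.
\end{prop}

\begin{proof}
By Fact \ref{fact:groups}(2), $K$ has a smallest subgroup $K_0$ of finite index. It is normal and finitely generated, and it has no nontrivial finite quotients. Let $A_1$ be given by Proposition \ref{prop:majority} for $K_0$, and put $\bar K:=K/K_0$. For $x\in A^2$, the set
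$$\bar B(x):=\{K_0g\in\bar K:gx\in A_1\}$$
is well defined. Let $\bar\cA$ consist of these sets and $\emptyset$. It contains $\bar K=\bar B(1)$. If $\bar B(x)\neq\emptyset$, then $x\in HA$ and $\bar B(gx)=\bar B(x)g^{-1}$ for $g\in K$. So $\bar\cA$ is right invariant. As $A_1$ is defined by an instance of a fixed formula, the VC-dimension of $\bar\cA$ is at most some $d$ independent of $K$.

Take $\gamma$ from Proposition \ref{prop:chain} for $d$ and $r$. Let $\mathcal C$ be the set of members of $\bar\cA$ joined to $\bar K$ by a $\gamma$-chain. It is right invariant, and $\emptyset\notin\mathcal C$. Hence, $D:=\{x\in A^2:\bar B(x)\in\mathcal C\}$ satisfies $1\in D$ and $KD=D$.

Apply Fact \ref{fact:vc}(2) to the uniform measure on $\bar K$ and the symmetric differences of members of $\bar\cA$. We get $h_1,\dots,h_{l'}\in K$, with $l'$ independent of $K$, such that any two members of $\bar\cA$ which agree at all $K_0h_i$ differ in at most $\gamma|\bar K|$ points. Two such members are either both in $\mathcal C$ or both outside it. So $D$ is a Boolean combination, inside $A^2$, of the $l'$ sets $\{x\in A^2:h_ix\in A_1\}$. All sets of this form lie in one uniformly definable family.
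\end{proof}

The last step is a dual form of the Baldwin--Saxl argument \cite{BS76}.

\begin{teor}\label{thm:torsion}
There is a definable group $N$ with $H\leq N\subseteq A^2$. Hence, $H$ is an intersection of definable groups.
\end{teor}

\begin{proof}
For $D\in\mathcal F$ with $1\in D$, put $N_D:=\{g\in A^2:gD=D\}$. Then $N_D\subseteq D$. So, if $g,h\in N_D$, then $gh\in gD\subseteq A^2$ and $ghD=D$. Also $g^{-1}\in N_D$. Thus, the sets $N_D$ form a uniformly definable family $\cN$ of groups contained in $A^2$. By Proposition \ref{prop:uniform}, every finite subset of $H$ lies in a member of $\cN$.

There is $m\geq 1$ such that all $a_0,\dots,a_m\in H$ satisfy:
\begin{enumerate}
\item[(a)] some member of $\cN$ contains $a_0,\dots,a_m$;
\item[(b)] for some $i$, each member of $\cN$ containing all $a_j$ with $j\neq i$ contains $a_i$.
\end{enumerate}
Indeed, suppose that (b) fails, and choose $N_i\in\cN$ with $a_j\in N_i\iff j\neq i$. For $u\subseteq\{0,\dots,m\}$, the ordered product $\prod_{j\in u}a_j$ lies in $N_i$ if and only if $i\notin u$. For large $m$, this contradicts NIP.

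Conditions (a) and (b) are first order. By compactness, they hold for all $a_0,\dots,a_m$ from some definable set $U\supseteq H$. For finite $F\subseteq U$, let $\cN(F)$ be the family of members of $\cN$ containing $F$. Removing elements one at a time by (b), we find $F'\subseteq F$ with $|F'|\leq m$ and $\cN(F')=\cN(F)$. By (a), this family is nonempty. So $\bigcap\cN(F)$ is a group between $F$ and $A^2$, and it increases with $F$. The directed union
$$N:=\bigcup_{F\subseteq U\text{ finite}}\ \bigcap\cN(F)=\bigcup_{F\subseteq U,\ |F|\leq m}\ \bigcap\cN(F)$$
is therefore a group with $H\subseteq U\subseteq N\subseteq A^2$. The second expression shows that it is definable.

Since $A^2$ can be taken inside any definable superset of $H$, the last assertion follows.
\end{proof}

\begin{cor}\label{cor:torsion}
Let $G$ be a $\bigwedge$-definable group in an NIP theory.
\begin{enumerate}
\item Every $\bigwedge$-definable torsion subgroup of $G$ is an intersection of relatively definable subgroups of $G$.
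\item If $G^{st}$ is torsion (e.g. if $G$ is), then $G^{st}=G^{st,0}$.
\item If $G$ is torsion, then $G^{st}=G^{00}$ if and only if every relatively definable subgroup with stable quotient has finite index.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{thm:torsion} using definable functions which extend the operations of $G$, and intersect the resulting groups with $G$. If $N\geq G^{st}$ is relatively definable, then $G/N$ is a quotient of $G/G^{st}$, so it is stable by counting types \cite[Corollary 2.6]{KP22}. Hence (1) implies (2). Item (3) follows from (2), because a relatively definable subgroup contains $G^{00}$ exactly when it has finite index.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:torsion} fails without the torsion assumption, and it fails without NIP even in exponent $2$.
\end{remark}

\begin{proof}
For the first statement, take the infinitesimals in a saturated extension of $(\R,+,[0,1])$ \cite[Section 4]{KP22}. For the second, take the Lebesgue measure algebra of $[0,1]$ under symmetric difference, with predicates $D_n$ for the elements of measure at most $1/n$. In a saturated extension, $\bigcap_nD_n$ is a proper subgroup. Each of its definable supersets contains some $D_n$, and $D_n$ generates the whole group in $n$ steps.
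\end{proof}

For Theorem \ref{intro:distal}, we have not determined whether NIP is needed. It follows from $k$-distality when $k=1$, but not when $k\geq2$ (see \cite{Wal23}).

\begin{problem}
Let $k\geq2$, and let $T$ be $k$-distal with the independence property. Is $T^{heq}$ $k$-distal?
\end{problem}

\end{document}
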